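# A short proof of Hopf bifurcation from fronts in the Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goh and Scheel proved that time-periodic solutions bifurcate from a triggered Cahn–Hilliard front when a pair of eigenvalues crosses the imaginary axis, although 0 lies in the essential spectrum. We give a short proof. A time-periodic conservation law $v_t=J_x$ is equivalent to $v_t=J_x+\Pi J$, where $\Pi$ is the time average. The second equation can be solved by the implicit function theorem in unweighted Sobolev spaces, and its linear theory rests on two energy estimates. Smooth and discontinuous media are treated together. We also correct the printed bifurcation coefficients.

## 1. Introduction

In a frame moving with speed $c$, the Cahn–Hilliard equation with a moving trigger is
$$u_t=-\big(u_{xx}+f(x,u)\big)_{xx}+cu_x+c\chi(x;c),\qquad x\in\mathbb R. \tag{1}$$
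The linearization at a front has 0 in its essential spectrum, so the classical Hopf theorem [CR] does not apply.

**Known results.** Goh and Scheel [GS, Theorem 1] proved Hopf bifurcation for (1). Their method is simpler than the pointwise semigroup estimates [TZ] and the spatial dynamics [SS2] used earlier for viscous shocks. It has four parts.

1. Closed-range estimates and a patching argument, for the time-periodic linearization and for its adjoint, give the Fredholm property in exponentially weighted spaces.
2. The index is shown to be $-1$, and mass conservation is used to restrict the codomain.
3. If $f$ jumps in $x$, anisotropic trace theorems and fractional-order evolution equations are used to remove the jump conditions.
4. A Lyapunov–Schmidt reduction gives the branch.

To my knowledge this is the simplest proof so far. Goh and Hosek [GH] use the same method in a channel. Galdi [G] proved an abstract bifurcation theorem that allows essential spectrum at 0. It assumes analyticity, invertibility of the steady problem, and the Fredholm property of the time-periodic problem. The last two are what must be proved here.

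**What is new.** The proof below dispenses with parts 1–3. In their place are a one-line change of the equation and two elementary lemmas about ordinary differential operators. It also gives more.

- The nonlinearity need only be measurable in $x$. This covers jumps that depend nonlinearly on $u$, a case left open in [GS, Remark 1.4].
- No rate of convergence at infinity is needed.
- The branch is locally unique in an unweighted space.

Section 3 contains the proof. Section 4 adds exponential localization. Section 5 checks that the theorem of [GS] is a special case and explains the corrections to its formulas.

**Credit.** Treating the time average in its own function space follows Galdi [G], who builds on work of Babenko and Sazonov. Divergence form is used to control the neutral mode in [MSU, TZ]. The factorization $L=\partial_xM$ below, and the fact that $M$ has index zero, appear in the index count of [GS]. Division by the amplitude is classical [CR]. No result of these papers is used. We need only textbook functional analysis and Whitney's theorem [W] that a smooth even function of $r$ is a smooth function of $r^2$.

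## 2. Statement

Write $H^s=H^s(\mathbb R)$, with norm $\|\cdot\|_s$, and take $\|v\|_2^2=\|v\|_0^2+\|v''\|_0^2$. The pairing $\langle y,v\rangle=\int y\bar v\,dx$ extends to $H^{-s}\times H^s$. The speed $c$ ranges over a neighbourhood of a number $c_*>0$.

After the front is subtracted (Section 5), equation (1) takes the form
$$v_t=\partial_xJ(v,c),\qquad J(v,c)=cv-\big(v_{xx}+g(x,v,c)\big)_x+h(x,c), \tag{2}$$
where $g$ and $h$ are real and satisfy the following condition.

**(A)** The function $g$ is measurable in $x$ and smooth in $(v,c)$, and $g(x,0,c)=0$. Each of its $(v,c)$-derivatives is bounded, uniformly in $x$, for $(v,c)$ in compact sets. The function $a=g_v(\cdot,0,c_*)$ has limits $a_\pm$ at $\pm\infty$. The map $c\mapsto h(\cdot,c)\in H^1$ is smooth and vanishes at $c_*$.

Define
$$Mv=c_*v-(v''+av)',\qquad L=\partial_xM .$$
Then $M:H^2\to H^{-1}$ and $L:H^2\to H^{-2}$ are bounded. As an operator in $L^2$, $L$ has domain
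$$D=\{v\in H^2:Lv\in L^2\}=\{v\in H^2:v''+av\in H^2\}.$$
If $a\in W^{2,\infty}$, then $D=H^4$. If $a$ is piecewise smooth, $D$ consists of the piecewise $H^4$ functions for which $v$, $v'$, $v''+av$ and $(v''+av)'$ are continuous. These are the jump conditions of [GS, §2.2].

The spectral assumptions, for some real $\omega_*\ne0$, are as follows.

**(S0)** $L$ is injective on $D$.

**(S1)** $i\omega_*$ is an algebraically simple eigenvalue, and $i\omega_*-L$ is Fredholm of index zero. That is, $\ker(i\omega_*-L)=\mathbb Cp$ with $p\neq0$, and $L^2=\mathbb Cp\oplus(i\omega_*-L)D$.

**(S2)** $ik\omega_*-L:D\to L^2$ is bijective for all integers $k$ with $|k|\ge2$.

Let $\psi$ be the adjoint eigenfunction with $\langle p,\psi\rangle=1$. With $\tau\in\mathbb T=\mathbb R/2\pi\mathbb Z$, put
$$\phi=pe^{i\tau}+\bar pe^{-i\tau},\qquad g_j=\partial_v^jg(\cdot,0,c_*).$$
We shall see that the equations
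$$L\varphi_0=(g_2|p|^2)'',\qquad (L-2i\omega_*)\varphi_2=\tfrac12(g_2p^2)'' \tag{3}$$
have unique solutions in $H^2$, and that $\psi\in H^2$. Set
$$\theta=\Big\langle\big(\tfrac12g_3\,p^2\bar p+g_2\,(p\varphi_0+\bar p\varphi_2)\big)'',\ \psi\Big\rangle . \tag{4}$$

We use the following spaces of real functions $v=\sum_k\hat v_k(x)e^{ik\tau}$:
$$X=H^1(\mathbb T;H^2)\cap H^2(\mathbb T;H^{-2}),\qquad Y=H^1(\mathbb T;H^{-2}),$$
$$\|v\|_X^2=\sum_k(1+k^2)\big(\|\hat v_k\|_2^2+k^2\|\hat v_k\|_{-2}^2\big),\qquad \|y\|_Y^2=\sum_k(1+k^2)\|\hat y_k\|_{-2}^2 .$$

**Theorem 1.** *Assume (A) and (S0)–(S2). Then $v=0$ continues to a smooth branch of steady states $v^c\in H^2$ of (2). The eigenvalue $i\omega_*$ continues smoothly to an eigenvalue $\lambda(c)=\mu(c)+i\kappa(c)$ of the linearization $L_c$ at $v^c$. If $\mu'(c_*)\ne0$, the following hold.*

*(a) There is a smooth curve $r\mapsto(v,\omega,c)\in X\times\mathbb R^2$, $|r|<r_*$, such that $v(x,\omega t)$ solves (2). Both $c$ and $\omega$ are smooth functions of $r^2$, and*
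$$v=r\phi+O(r^2),\qquad c=c_*+c_2r^2+O(r^4),\qquad \omega=\omega_*+\omega_2r^2+O(r^4),$$
$$c_2=\frac{\operatorname{Re}\theta}{\mu'(c_*)},\qquad \omega_2=\kappa'(c_*)\,c_2-\operatorname{Im}\theta. \tag{5}$$
*In particular $\mu(c)=r^2\operatorname{Re}\theta+O(r^4)$. So the bifurcation is supercritical if $\operatorname{Re}\theta>0$ and subcritical if $\operatorname{Re}\theta<0$.*

*(b) We have $v\in C^1(\mathbb T;L^2)$, and both $v$ and $v_{xx}+g(x,v,c)$ lie in $C(\mathbb T;H^2)$. If $g$ is $C^2$ in $x$, and $g_x,g_{xx}$ obey the same bounds as $g$, then $v\in C(\mathbb T;H^4)$. The dependence on $r$ is smooth in these spaces.*

*(c) Every solution near $(0,\omega_*,c_*)$ in $X\times\mathbb R^2$ is either a steady state $v^c$ or a time shift of a solution on the curve.*

## 3. Proof of Theorem 1

### 3.1. An equivalent equation

Let $\Pi v=\hat v_0$ be the time average. Instead of $\omega v_\tau=\partial_xJ$, we solve
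$$F(v,\omega,c):=\omega v_\tau-(\partial_x+\Pi)J(v,c)=0. \tag{6}$$
The two equations have the same solutions in $X$. Their nonzero Fourier modes agree. Their zero modes are $\partial_x\Pi J=0$ and $(\partial_x+1)\Pi J=0$, and for $\Pi J\in H^{-1}$ each says that $\Pi J=0$. The gain is that $\partial_x+1:H^{-1}\to H^{-2}$ is an isomorphism, whereas $\partial_x$ does not have closed range.

The map $F$ is smooth with values in $Y$. Only the term $g$ needs checking. Write
$$g(x,v,c)=v\int_0^1g_v(x,sv,c)\,ds,\qquad \partial_\tau\big[g(x,v,c)\big]=v_\tau\,g_v(x,v,c). \tag{7}$$
We have $X\subset C(\mathbb T;H^2)\subset L^\infty(\mathbb R\times\mathbb T)$. By (A) and Taylor's formula, the factors multiplying $v$ and $v_\tau$ are smooth $L^\infty$-valued functions of $(v,c)$. So both expressions in (7) are smooth with values in $L^2(\mathbb R\times\mathbb T)$. Thus $g(x,v,c)$ is smooth with values in $H^1(\mathbb T;L^2)$, as required. In particular $J$ is smooth from $H^2$ to $H^{-1}$ on time-independent functions.

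The linearization $T=D_vF(0,\omega_*,c_*)$ acts on the $k$-th Fourier mode by
$$T_0=-(\partial_x+1)M,\qquad T_k=ik\omega_*-L\quad(k\neq0).$$
We regard these as operators $H^2\to H^{-2}$.

### 3.2. The zero mode

**Lemma 2.** *Under (A), $M:H^2\to H^{-1}$ is Fredholm of index zero. If (S0) also holds, it is an isomorphism.*

*Proof.* Choose a smooth bounded real function $a_0$ with limits $a_\pm$ and $|a_0'|\le c_*$, for example a slowly varying $\tanh$ profile. For $0\le s\le1$ let $M_sv=c_*v-(v''+sa_0v)'$. Integration by parts gives
$$\operatorname{Re}\langle M_sv,v\rangle=\int\big(c_*-\tfrac s2a_0'\big)|v|^2\,dx\ \ge\ \tfrac{c_*}2\|v\|_0^2 .$$
Hence $\|v\|_0^2\le C\|M_sv\|_{-1}\|v\|_2$.

The operator $M_0$ has symbol $c_*+i\xi^3$, so it is an isomorphism $H^2\to H^{-1}$. Therefore
$$\|v\|_2\le C\|M_0v\|_{-1}\le C\big(\|M_sv\|_{-1}+\|v\|_0\big).$$
Together these inequalities give $\|v\|_2\le C\|M_sv\|_{-1}$, uniformly in $s$. By the method of continuity, $M_1$ is an isomorphism.

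The function $a-a_0$ is bounded and tends to zero at infinity. By Rellich's theorem, multiplication by it is compact from $H^2$ to $L^2$. So $M-M_1$ is compact and $M$ has index zero. Finally, $Mv=0$ implies $v\in D$ and $Lv=0$. ∎

### 3.3. All modes

Define $\ell(y)=\langle\hat y_1,\psi\rangle\in\mathbb C$ and $W=X\cap\ker\ell$. Note that $\ell(\phi)=1$, $\ell(\phi_\tau)=i$ and $T\phi=T\phi_\tau=0$.

**Lemma 3.** *We have $\psi\in H^2$ and $\ell\circ T=0$, and $T:W\to Y\cap\ker\ell$ is an isomorphism.*

*Proof.* For $q\in H^2$ and $k\ne0$,
$$\langle T_kq,q\rangle=ik\omega_*\|q\|_0^2+\|q''\|_0^2+\langle aq,q''\rangle-c_*\langle q',q\rangle .$$
So, for all large $|k|$,
$$|\langle T_kq,q\rangle|\ge\tfrac12\big(|k\omega_*|\,\|q\|_0^2+\|q''\|_0^2\big)-C\|q\|_0\|q\|_2\ge\tfrac14\|q\|_2^2 .$$
By the Lax–Milgram lemma these $T_k$ are invertible, with uniformly bounded inverses. Since $ik\omega_*q=T_kq+Lq$, we obtain
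$$\|q\|_2+|k|\,\|q\|_{-2}\le C\|T_kq\|_{-2}\qquad(|k|\text{ large}), \tag{8}$$
with $C$ independent of $k$.

Finitely many modes remain. The operator $T_0$ is invertible by Lemma 2. For $k\neq0$ we transfer the hypotheses from $L^2$ to $H^{-2}$. Fix one large $n$. Every $y\in H^{-2}$ can be written as
$$y=T_nq=T_kq+i(n-k)\omega_*q,\qquad q\in H^2,$$
so $H^{-2}=T_kH^2+L^2$. Also, $q\in H^2$ and $T_kq\in L^2$ imply $q\in D$. Hence (S2) shows that $T_k$ is invertible for $|k|\ge2$, and (S1) shows that
$$\ker T_1=\mathbb Cp,\qquad H^{-2}=\mathbb Cp\oplus T_1H^2 . \tag{9}$$

The range of $T_1$ has codimension one, so it is closed and is the annihilator of an element of $H^2$. After normalization this element is $\psi$. Thus $T_1$ is an isomorphism between the subspaces $\{\langle\cdot,\psi\rangle=0\}$ of $H^2$ and of $H^{-2}$. The mode $k=-1$ is its complex conjugate.

So for $y\in Y\cap\ker\ell$ the equation $Tw=y$, $\ell(w)=0$, is uniquely solvable mode by mode. By (8), $\|w\|_X\le C\|y\|_Y$. ∎

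In particular (3) is uniquely solvable, with $\varphi_0=M^{-1}(g_2|p|^2)'$.

### 3.4. The branch

By Lemma 2 and the implicit function theorem, $J(v,c)=0$ has a locally unique smooth solution $v^c\in H^2$ with $v^{c_*}=0$. The operator $L_c=\partial_xD_vJ(v^c,c):H^2\to H^{-2}$ is smooth in $c$. Let $\dot L$ be its derivative at $c_*$.

By (9), the implicit function theorem also solves $L_cq=\lambda q$, $\langle q,\psi\rangle=1$ for $(q,\lambda)$ near $(p,i\omega_*)$. This is the usual continuation $\lambda(c)$ of a simple eigenvalue. Differentiating and pairing with $\psi$ gives
$$\lambda'(c_*)=\langle\dot Lp,\psi\rangle .$$

Now put $v=v^c+r(\phi+w)$ with $w\in W$, and divide (6) by $r$. Since $F(v^c,\omega,c)=0$, the result is the smooth map
$$G(w,\omega,c,r)=\int_0^1D_vF\big(v^c+sr(\phi+w),\omega,c\big)(\phi+w)\,ds .$$
We have $G(0,\omega_*,c_*,0)=T\phi=0$. The derivative in $(w,\omega,c)$ at this point is
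$$B(w,\alpha,\beta)=Tw+\alpha\phi_\tau-\beta\dot L\phi,\qquad\text{with}\qquad \ell\big(B(w,\alpha,\beta)\big)=i\alpha-\beta\lambda'(c_*).$$
Since $\operatorname{Re}\lambda'(c_*)\ne0$, the last expression is an isomorphism $\mathbb R^2\to\mathbb C$. By Lemma 3, $B:W\times\mathbb R^2\to Y$ is then an isomorphism. The implicit function theorem gives a locally unique smooth solution $(w,\omega,c)(r)$ of $G=0$.

Let $S$ be the shift $\tau\mapsto\tau+\pi$. It preserves $W$, and $S\phi=-\phi$. Hence
$$G(-Sw,\omega,c,-r)=-S\,G(w,\omega,c,r).$$
By uniqueness, $\omega$ and $c$ are even in $r$. By Whitney's theorem they are smooth functions of $r^2$.

### 3.5. The coefficients

Write $V=v-v^c=r\phi+r^2\Phi+O(r^3)$, where $\Phi=w'(0)\in W$. Since $c-c_*=O(r^2)$, equation (2) gives, in $Y$,
$$\omega V_\tau-L_cV+\big(\tfrac12g_2V^2+\tfrac16g_3V^3\big)_{xx}=O(r^4). \tag{10}$$
At order $r^2$ this reads $(\omega_*\partial_\tau-L)\Phi=-\tfrac12(g_2\phi^2)_{xx}$. Comparing Fourier modes with (3), we find
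$$\Phi=\varphi_0+\varphi_2e^{2i\tau}+\bar\varphi_2e^{-2i\tau}.$$

Now apply $\ell$ to (10). It annihilates $(\omega_*\partial_\tau-L)V$. The first Fourier coefficients of $\phi\Phi$ and $\phi^3$ are $p\varphi_0+\bar p\varphi_2$ and $3p^2\bar p$. So the terms of order $r^3$ give
$$i\omega_2-\lambda'(c_*)\,c_2+\theta=0 .$$
The real and imaginary parts are (5). Since $v^c=O(r^2)$, this proves (a).

### 3.6. Regularity and uniqueness

The standard embedding $L^2(\mathbb T;H^2)\cap H^1(\mathbb T;H^{-2})\subset C(\mathbb T;L^2)$, applied to $v_\tau$, gives $X\subset C^1(\mathbb T;L^2)$. Let $z=v_{xx}+g(x,v,c)$. Both $z$ and
$$z_{xx}=cv_x+h_x-\omega v_\tau$$
lie in $C(\mathbb T;L^2)$, so $z\in C(\mathbb T;H^2)$. Under the extra assumption in (b),
$$\partial_x^2\big[g(x,v,c)\big]=g_{xx}+2g_{xv}v_x+g_{vv}v_x^2+g_vv_{xx}$$
lies in $C(\mathbb T;L^2)$, because $g_{xx}(x,0,c)=0$ and $v,v_x$ are bounded. Hence $v_{xx}=z-g\in C(\mathbb T;H^2)$. Each of these expressions is smooth in $r$, by the argument used for (7). This proves (b).

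For (c), let $(v,\omega,c)$ be a solution within distance $\varepsilon$ of $(0,\omega_*,c_*)$. Shift time so that $r=\ell(v)\ge0$, and write $v-v^c=r\phi+\tilde w$ with $\tilde w\in W$. Then
$$0=F(v,\omega,c)-F(v^c,\omega,c)=T\tilde w+O\big(\varepsilon(r+\|\tilde w\|_X)\big).$$
For small $\varepsilon$, Lemma 3 gives $\|\tilde w\|_X\le C\varepsilon r$. If $r=0$, then $v=v^c$. Otherwise $w=\tilde w/r$ is a small solution of $G=0$, so it lies on the curve. ∎

## 4. Exponential localization

Let $\rho=\cosh\eta x$ and $H^s_\eta=\{v:\rho v\in H^s\}$. Define $X_\eta$ and $Y_\eta$ in the same way.

**Proposition 4.** *(i) Under (A), every $v\in H^2$ with $Lv=0$ lies in $H^2_\eta$ for small $\eta>0$.*

*(ii) In Theorem 1, suppose that $c\mapsto h(\cdot,c)$ is smooth into $H^1_\gamma$ for some $\gamma>0$. Then (a) and (b) hold in the weighted spaces, for small $\eta>0$ and small $r_*$.*

*Proof.* Let $P$ be $M$, or $T$ in the situation of (ii). By Lemmas 2 and 3, $P$ is Fredholm of index zero. Let $P_\eta$ be the same operator between the weighted spaces.

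Conjugation by $\rho$ replaces $\partial_x$ by $\partial_x-\eta\tanh\eta x$. This changes $P$ by $O(\eta)$ in operator norm, so $P_\eta$ is Fredholm of index zero for small $\eta$. The weighted target space is dense in the unweighted one. So a nonzero functional annihilating the range of $P$ restricts to a nonzero functional annihilating the range of $P_\eta$. Hence
$$\dim\ker P_\eta=\dim\operatorname{coker}P_\eta\ge\dim\operatorname{coker}P=\dim\ker P .$$
Since $\ker P_\eta\subset\ker P$, the two kernels are equal. This proves (i), because $Lv=0$ implies $Mv=0$.

For (ii), it follows that $M$ is invertible between the weighted spaces and that $\phi\in X_\eta$. By (7), $J$ and $F$ are smooth in the weighted spaces. There $B$ has index zero because $T$ does, and it is injective as the restriction of an injective map. So the implicit function theorem applies in the weighted spaces, and by uniqueness it gives the same $v^c$ and the same curve. The proof of (b) is unchanged. ∎

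## 5. The theorem of Goh and Scheel

Numbering refers to the July 2014 arXiv version of [GS]. That paper considers two settings, each with a steady state $u_*$ of (1) at a speed $c_*>0$.

- **Smooth case** (Hypotheses 1.1, 1.2, 1.5). The function $f$ is smooth and converges exponentially to smooth functions $f_\pm(u)$ as $x\to\pm\infty$, uniformly for bounded $u$. The source $\chi$ is smooth and exponentially localized. The front $u_*\in C^4$ converges exponentially to constants $u_\pm$, and its first three derivatives decay exponentially.
- **Piecewise smooth case** (Hypothesis 1.3). Here $\chi=0$, $u_*\equiv u_-$ and $f=b(x)(u-u_-)+f_0(u)$. The function $b$ is piecewise smooth, and $f_0=O(|u-u_-|^2)$ is smooth.

We make explicit the conventions that are tacit in [GS]. Derivatives of the data are bounded uniformly in $x$ for bounded $u$. The source is smooth in $c$ and localized uniformly in $c$. The function $b$ has limits at $\pm\infty$. In the smooth case, interpolation then shows that all derivatives of $f-f_\pm$ and of $\chi$ decay exponentially, at a common rate.

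The operator $L$ is formed with $a=f_u(\cdot,u_*)$. The spectral hypotheses of [GS] (1.6, 1.9, 1.10) are that 0 is not in the extended point spectrum of $L$, that (S1) and (S2) hold, and that $\mu'(c_*)>0$.

Let $m(c)=\int\chi(x;c)\,dx$. Fix a smooth function $\sigma$ equal to 1 near $-\infty$ and to 0 near $+\infty$, and put
$$U_c=u_*+\big(m(c)-m(c_*)\big)\sigma .$$
The fronts in [GS] have a jump $u_--u_+$ that does not depend on $c$. This jump equals $m(c)$, as shown below, so in their setting $U_c=u_*$. We allow $m$ to vary.

**Theorem 5** ([GS, Theorem 1], with corrected coefficients). *In either setting, under these spectral hypotheses, $u_*$ continues to a smooth family of fronts $U_c+v^c$. A smooth one-parameter family of time-periodic solutions of (1) bifurcates from it:*
$$u=U_c+\Upsilon_u(r)(x,\omega t),\qquad c=c_*+\Upsilon_c(r^2),\qquad \omega=\omega_*+\Upsilon_\omega(r^2),\qquad |r|<r_* .$$
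*The functions $\Upsilon_u,\Upsilon_c,\Upsilon_\omega$ are smooth, and*
$$\Upsilon_u(r)=2r\operatorname{Re}(pe^{i\tau})+O(r^2),\qquad \Upsilon_c(r^2)=c_2r^2+O(r^4),\qquad \Upsilon_\omega(r^2)=\omega_2r^2+O(r^4).$$
*The coefficients are given by (3)–(5) with $g_j=\partial_u^jf(\cdot,u_*)$. The bifurcation is supercritical if $\operatorname{Re}\theta>0$ and subcritical if $\operatorname{Re}\theta<0$.*

*In the smooth case, $\Upsilon_u(r)\in C(\mathbb T;H^4_\eta)\cap C^1(\mathbb T;L^2_\eta)$ for some $\eta>0$. In the piecewise smooth case the same holds with $H^4_\eta$ taken piecewise and the jump conditions imposed.*

*Proof.* We check the hypotheses of Theorem 1 and Proposition 4(ii). Put $u=U_c+v$ and
$$g(x,v,c)=f(x,U_c+v)-f(x,U_c).$$
This $g$ satisfies (A). In the smooth case it also satisfies the extra assumption in Theorem 1(b).

In the piecewise smooth case, (1) is (2) with $h=0$. Since $v\mapsto f_0(u_-+v)$ is smooth on $C(\mathbb T;H^2_\eta)$, part (b) will give $v_{xx}+bv\in C(\mathbb T;H^2_\eta)$. This is the stated regularity.

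In the smooth case, (1) reads $u_t=\partial_x\mathcal J(u,c)$, where
$$\mathcal J(u,c)=c\Big(u-u_+-\int_x^\infty\chi(y;c)\,dy\Big)-\big(u_{xx}+f(x,u)\big)_x .$$
The function $\mathcal J(u_*,c_*)$ is constant and tends to 0 at $+\infty$, so it vanishes. Letting $x\to-\infty$ gives $u_--u_+=m(c_*)$. Thus (2) holds with
$$h=\mathcal J(U_c,c)-\mathcal J(u_*,c_*).$$
By the choice of $U_c$, the function $U_c-u_+-\int_x^\infty\chi$ decays exponentially at both ends. Hence so do $h$, $h_x$ and their $c$-derivatives, at a common rate. So $h$ is smooth into some $H^1_\gamma$, and it vanishes at $c_*$.

It remains to check (S0). The extended point spectrum [SS1] consists of the eigenvalues of $L$ in an exponentially weighted space. The weight is chosen to separate, at each end, the two spatial exponents of largest real part from the other two. At $\lambda=0$ these exponents are the roots of
$$\nu(\nu^3+a_\pm\nu-c_*)=0.$$
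The cubic has a positive root. Its other two roots have negative sum and positive product, hence negative real parts. So the weight is $e^{\eta x}$, for any small $\eta>0$. The hypothesis therefore excludes exponentially localized null vectors of $L$, as is also noted in [GS, Remark 1.7]. By Proposition 4(i), it excludes all null vectors in $D$. ∎

**The printed coefficients.** The formula for $c_2$ and the criterion for supercriticality have the same form as in [GS]. Our $r$ is the amplitude used in the proof there, and the printed leading term "$rp\cos\omega t$" stands for the real oscillation $r\phi$. Two formulas in the arXiv version need correction.

1. The printed $\theta_+$ has $3g_3$ in place of $\frac12g_3$, and its quadratic correctors are $-\varphi_0$ and $-2\varphi_2$. The factor $\frac12g_3$ appears correctly in [GH].
2. The printed frequency coefficient $\operatorname{Im}\theta_+$ has the opposite sign to the corresponding term in (5), and it omits $\kappa'(c_*)c_2$.

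These changes are necessary. In any smooth example, add $\zeta(x)(u-u_*(x))^3$ to $f$, with $\zeta\in C_c^\infty$ real. This leaves $u_*$, $L$, $g_2$ and $\lambda'(c_*)$ unchanged. It changes $\theta$ by
$$\delta=3\int\zeta\,p^2\bar p\,\overline{\psi''}\,dx .$$
We can arrange $\delta\ne0$, because $\psi''\not\equiv0$ and the zeros of $p$, a nonzero solution of a linear ODE, are isolated. By (5), the pair $(\mu'c_2,\omega_2)$ changes by
$$\big(\operatorname{Re}\delta,\ (\kappa'/\mu')\operatorname{Re}\delta-\operatorname{Im}\delta\big).$$
The printed formulas predict $(6\operatorname{Re}\delta,\,6\operatorname{Im}\delta)$. These differ, even if $r$ is rescaled by a factor of 2. Since the branch is unique, the printed formulas cannot hold in general.
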